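# A short Gaussian proof that Ohtsuki's invariants are of finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kricker and Spence proved that Ohtsuki's invariant $\lambda_n$ of integral homology spheres is of finite type of order exactly $3n$, with the $\mathfrak{sl}_2$ weight system. Their proof uses the Kontsevich integral. We give a proof that uses $2\times2$ matrices instead. We write the Jones polynomial as a formal Gaussian average of a product of traces of matrices in $SL_2$. The key estimate then follows from the identity $\operatorname{tr}g-2=-\det(g-1)$ and a count of degrees.

## 1. Introduction

Let $M$ be an oriented integral homology 3-sphere. Ohtsuki [O1] extracted from its quantum invariants a power series
$$\tau(M)=1+\sum_{n\ge1}\lambda_n(M)\,(q-1)^n .$$

A link is *algebraically split* if its pairwise linking numbers vanish. It is *admissible* if, in addition, each component has framing $\pm1$. For an admissible link $L\subset M$ put
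$$[M,L]=\sum_{S\subseteq L}(-1)^{\#S}M_S ,$$
where $S$ runs over sublinks, $\#S$ is the number of components, and $M_S$ is the result of surgery on $S$. All invariants are extended linearly to formal sums. An invariant is *of finite type of order $\le k$* if it vanishes on $[M,L]$ whenever $\#L>k$ [O2].

An invariant of order $\le 3n$ has a *weight system*, which is a function on vertex-oriented trivalent graphs with $2n$ vertices [GO]. Let $\Lambda_n$ be the weight system of $\lambda_n$, and let $W$ be the weight system of $\mathfrak{sl}_2$ with its trace form. Both definitions are recalled in §5.

**Theorem 1** (Kricker–Spence [KS]). *Let $n\ge1$.*

*(a) The invariant $\lambda_n$ is of finite type of order $\le3n$.*

*(b) For every vertex-oriented trivalent graph $G$ with $2n$ vertices, $\Lambda_n(G)=(-1)^nW(G)$.*

*(c) The order of $\lambda_n$ is exactly $3n$.*

The heart of the theorem is an estimate for the Jones polynomial. Put
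$$q=e^h,\qquad z=q^{1/2}-q^{-1/2},\qquad d=q^{1/2}+q^{-1/2}.$$
Normalize the Jones polynomial of oriented links in $S^3$ by
$$qJ(L_+)-q^{-1}J(L_-)=zJ(L_0),\qquad J(\text{unknot})=d,\qquad J(\emptyset)=1,$$
and define
$$\Psi(L)=\sum_{S\subseteq L}(-d)^{\#L-\#S}J(S).$$
In the notation of [O1, KS], $\Psi(L)=d^{\#L}\Phi(L)$.

**Theorem 2** ([KS]). *If $L$ is an algebraically split link with $m$ components, then $\Psi(L)$ is divisible by $h^{\lceil 4m/3\rceil}$.*

### Previous proofs

A skein argument gives the weaker exponent $m+1$ [LW1, Lemma 4.2], which is not enough for Theorem 1. Rozansky found the ratio $4/3$ and the order $3n$ in perturbative Chern–Simons theory [R1], and sketched a justification through the Kontsevich integral [R2].

The proof of Kricker and Spence starts from Ohtsuki's surgery formula and uses four further inputs:

1. the Kontsevich integral of framed tangles, and its behaviour when a component is deleted;
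2. the theorem of Le and Murakami [LM] that it recovers the Jones polynomial;
3. the fact that on string links it is an exponential of connected diagrams, with degree one part given by linking numbers;
4. Le's computation [Le] of its leading term on the links associated with trivalent graphs.

Cochran and Melvin [CM, §2] streamlined and generalized the proof of Theorem 2, again using the Kontsevich integral. Theorem 1 also follows from two deeper results: the universality of the LMO invariant [Le], and the recovery of $\tau$ from that invariant [O3].

### What is new

The theorems are known, and our contribution is the proof. We replace all four inputs above by the ordinary $R$-matrix state sum for the Jones polynomial. No associators, chord diagram algebras, claspers or Milnor invariants are needed.

The new argument is the proof of Theorem 2 in §3. It works directly on a link diagram, with no induction and no normal form for algebraically split links. The weight system then comes from a single commutator in §5. The inclusion–exclusion steps that pass from links to manifolds follow [KS], and we give them in full.

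Encoding $R$-matrices by Gaussians in commuting variables is an established technique; see Bar-Natan and van der Veen [BV]. A Gaussian field with covariance concentrated at the crossings also appears in Chern–Simons theory in the temporal gauge [MoS]. We use no results from these works. To my knowledge, the degree count in §3 has not appeared before.

## 2. The two formulas we start from

### The state sum

Let
$$H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad F=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
The tensors $H\otimes H$ and $E\otimes F$ commute. The standard $R$-matrix and its inverse are
$$R^{\varepsilon}=\exp\!\big(\tfrac{\varepsilon h}{4}\,H\otimes H\big)\,\exp\!\big(\varepsilon z\,E\otimes F\big),\qquad \varepsilon=\pm1 .$$

Let $D$ be a diagram of an oriented link $L$. Use a planar isotopy to make the height function generic and both strands point upward at every crossing. Decorate $D$ as follows.

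- At a crossing of sign $\varepsilon$, put $R^\varepsilon$, with the first tensor factor on the overpass and the second on the underpass.
- At a local maximum or minimum, put $e^{hH/4}$ if the curve turns clockwise there, and $e^{-hH/4}$ otherwise.

Multiply the matrices along each component, from right to left in the order they are met, and take the product of the traces. This rule is multilinear in the decorations, so it defines $\langle D\rangle\in\mathbb Q[[h]]$. The classical vertex model for the Jones polynomial [T, J, RT] states that
$$\langle D\rangle=q^{3w(D)/4}J(L),\tag{1}$$
where $w(D)$ is the sum of the signs of the crossings.

To confirm the conventions, let $P$ be the flip of tensor factors. Then $q^{1/4}PR-q^{-1/4}(PR)^{-1}=z$, a positive curl contributes $q^{3/4}$, and a round circle contributes $\operatorname{tr}e^{\pm hH/2}=d$.

### The surgery formula

Every integral homology sphere is $S^3_L$ for some admissible link $L\subset S^3$. Let $f_1,\dots,f_m$ be the framings. For $\mathbf j\in\mathbb Z_{\ge0}^m$, let $L^{\mathbf j}$ be obtained by replacing the $i$th component by $j_i$ parallel copies with mutual linking number zero. This is an algebraically split link with $|\mathbf j|=\sum_i j_i$ components.

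Ohtsuki constructs $\tau$ through the following formula [O1], which we quote in the form given by Lin and Wang [LW2, §4]:
$$\tau(S^3_L)=\sum_{\mathbf j}\tau_{\mathbf j},\qquad 
\tau_{\mathbf j}=\frac{\Psi(L^{\mathbf j})}{\big(d\,(q-1)\big)^{|\mathbf j|}}\;\prod_{i=1}^m C_{j_i,f_i}.\tag{2}$$
Here $\tau_{\mathbf 0}=1$. The $C_{j,f}\in\mathbb Q[[q-1]]$ are universal series, called $H_{j,f}$ in [LW2], and
$$C_{0,f}=1,\qquad C_{1,f}=-f\,(q+1).$$
This formula is also the starting point of [KS]. We use nothing else about the invariant $\tau$.

## 3. Proof of Theorem 2

Choose a diagram of $L=L_1\cup\dots\cup L_m$. Add curls so that the signs of the self-crossings of each component sum to zero, and position the diagram as in §2. Since the linking numbers vanish, we have:

$(*)$ *For all $i$ and $j$, equal or not, the signs of the crossings where $L_i$ passes over $L_j$ sum to zero.*

In particular, the diagram of every sublink has $w=0$.

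### Step 1. The Jones polynomial as a Gaussian average

For each crossing $c$, of sign $\varepsilon_c$, introduce commuting *variables* $x_c,y_c$ on the overpass and $x'_c,y'_c$ on the underpass. Let $\mathcal P$ be the ring of formal power series in these variables over $\mathbb Q[[h]]$.

Define a symmetric bilinear form $\kappa$ on linear combinations of the variables by
$$\kappa(x_c,x_c')=\varepsilon_c\,h/4,\qquad \kappa(y_c,y_c')=\varepsilon_c\,z,$$
with value zero on all other pairs of variables. Define an average $\mathbb E$ on monomials by $\mathbb E(1)=1$ and Wick's rule
$$\mathbb E(\xi_1\cdots\xi_k)=\sum_{\pi}\ \prod_{\{i,j\}\in\pi}\kappa(\xi_i,\xi_j),\tag{3}$$
where $\pi$ runs over the perfect matchings of $\{1,\dots,k\}$. Every value of $\kappa$ is divisible by $h$, so $\mathbb E$ extends to a continuous $\mathbb Q[[h]]$-linear map $\mathcal P\to\mathbb Q[[h]]$. By multilinearity, (3) holds for arbitrary linear forms $\xi_i$.

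The pairs $\{x_c,x_c'\}$ and $\{y_c,y_c'\}$ are mutually independent, in the sense that $\mathbb E$ is multiplicative on series involving different pairs. For one such pair $\{\xi,\xi'\}$, rule (3) gives $\mathbb E(\xi^k\xi'^{\,l})=\delta_{kl}\,k!\,\kappa(\xi,\xi')^k$. Hence, for constant matrices $A$ and $A'$,
$$\mathbb E\big(e^{\xi A}\otimes e^{\xi'A'}\big)=e^{\kappa(\xi,\xi')\,A\otimes A'},\qquad \mathbb E\big(e^{\xi A}\big)=\mathbb E\big(e^{\xi'A'}\big)=1.\tag{4}$$

Now put the matrix $e^{x_cH}e^{y_cE}$ on the overpass of each crossing $c$, and $e^{x'_cH}e^{y'_cF}$ on the underpass. Keep the matrices $e^{\pm hH/4}$ at the extrema. Let $g_i$ be the product of the matrices along $L_i$, from any base point. Since $H,E,F$ are traceless, $g_i\in SL_2(\mathcal P)$.

Let $S$ be a sublink, and average $\prod_{L_i\subseteq S}\operatorname{tr}g_i$ one crossing at a time. By (4), a crossing with both strands in $S$ receives $R^{\varepsilon_c}$, and a crossing with only one strand in $S$ receives the identity. The result is the state sum of the diagram of $S$, which equals $J(S)$ by (1). Summing over $S$ gives
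$$\boxed{\ \Psi(L)=\mathbb E\prod_{i=1}^m\big(\operatorname{tr}g_i-d\big).\ }\tag{5}$$

### Step 2. Counting degrees

Let $X_i$ be the sum of all the variables $x_c$ and $x_c'$ that lie on $L_i$. Let $Y_i$ be the sum of the $y_c$ on $L_i$, and $Y_i'$ the sum of the $y_c'$ on $L_i$. Call these $3m$ linear forms the *totals*.

By $(*)$ we have $\kappa(X_i,X_j)=0$ and $\kappa(Y_i,Y_j')=0$ for all $i,j$. The remaining pairings between totals vanish by the definition of $\kappa$. Thus **$\kappa$ vanishes on any two totals**.

Give weight $1$ to each variable, weight $2$ to each total, and weight $3$ to $h$. Precisely, let $I_k\subseteq\mathcal P$ be the ideal generated by the products
$$h^r\,s_1\cdots s_u\,\xi_1\cdots\xi_v\qquad\text{with}\qquad 3r+2u+v\ge k,\tag{6}$$
where the $s_i$ are totals and the $\xi_i$ are variables. Clearly $I_kI_l\subseteq I_{k+l}$.

Apply Wick's rule to a product (6). In a nonzero term no two totals are matched. So each matched pair has weight at most $3$, and it contributes a multiple of $h$. The term is therefore divisible by $h^{\lceil k/3\rceil}$. Every element of $I_k$ is a convergent $\mathbb Q$-linear combination of products (6), and so
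$$\mathbb E(I_k)\subseteq h^{\lceil k/3\rceil}\,\mathbb Q[[h]].\tag{7}$$

Next expand the exponentials in $g_i$. Modulo $h$ and products of two variables,
$$g_i-1\equiv X_iH+Y_iE+Y_i'F .$$
Hence every entry of $g_i-1$ lies in $I_2$. Since $\det g_i=1$ and $d-2$ is divisible by $h^2$,
$$\operatorname{tr}g_i-d=-\det(g_i-1)-(d-2)\ \in\ I_4 .$$
The product in (5) therefore lies in $I_{4m}$, and (7) proves Theorem 2. ∎

## 4. Proof of Theorem 1(a)

Let $L\subset M$ be admissible with $m$ components, and write $M=S^3_K$ with $K$ admissible.

We may assume that $K\cup L$ is an admissible link in $S^3$. Indeed, first isotope $L$ off the surgery solid tori. Sliding $L_i$ over $K_j$ is an isotopy in $M$. It changes $\operatorname{lk}(L_i,K_j)$ by $\pm1$, with the sign at our disposal, and changes no other linking number between $L$ and $K$. So we can make all these linking numbers zero. Each $L_i$ then bounds a surface in $S^3\setminus K$, so the linking numbers and framings of $L$ are the same in $S^3$ as in $M$.

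Apply (2) to $K\cup L$. By Theorem 2,
$$\tau_{\mathbf j}=O\big(h^{\lceil|\mathbf j|/3\rceil}\big).\tag{8}$$
Since $C_{0,f}=1$, the series $\tau(M_S)$ is the sum of those $\tau_{\mathbf j}$ for which $\mathbf j$ vanishes on $L\setminus S$. Inclusion–exclusion gives
$$\tau([M,L])=(-1)^m\sum_{\mathbf j\,\ge1\text{ on }L}\tau_{\mathbf j}.\tag{9}$$
Every term in (9) has $|\mathbf j|\ge m$. If $m>3n$, then (8) shows that the sum is $O(h^{n+1})$. As $q-1=h+O(h^2)$, we conclude that $\lambda_n([M,L])=0$. ∎

We also record the borderline case $K=\emptyset$, $m=3n$. Modulo $h^{n+1}$, only the term $\mathbf j=(1,\dots,1)$ survives in (9). Since $C_{1,f}/\big(d(q-1)\big)=-f/z$, it contributes $f_1\cdots f_{3n}\,\Psi(L)/z^{3n}$. Writing $[h^k]$ for the coefficient of $h^k$, we obtain
$$\lambda_n([S^3,L])=f_1\cdots f_{3n}\;[h^{4n}]\,\Psi(L).\tag{10}$$

## 5. Proof of Theorem 1(b) and (c)

### Definitions

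Let $G$ be a trivalent graph with $2n$ vertices and $3n$ edges, with a cyclic order of the half-edges at each vertex.

Let $e_1,e_2,e_3$ be the Pauli matrices divided by $\sqrt2$. They form a basis of $\mathfrak{sl}_2(\mathbb C)$ with $\operatorname{tr}(e_ae_b)=\delta_{ab}$. The structure constants $\omega_{abc}=\operatorname{tr}([e_a,e_b]e_c)$ are totally antisymmetric, and $\omega_{123}^2=-2$. The $\mathfrak{sl}_2$ weight system is
$$W(G)=\sum\ \prod_{\text{vertices}}\omega_{abc}.$$
The sum is over all labellings of the edges by $1,2,3$, and $a,b,c$ are the labels at a vertex in cyclic order.

To define $\Lambda_n$, draw $G$ in the plane with all cyclic orders counterclockwise, allowing edges to cross over one another. Replace each vertex by three counterclockwise circles overlapping as in a Venn diagram, one for each half-edge, numbered $1,2,3$ counterclockwise. For each edge, join the outer arcs of its two circles by a flat band along the edge. We use two states at a vertex:

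- the *Borromean* state $B$, in which circle 1 lies over 2, circle 2 over 3, and circle 3 over 1;
- the *trivial* state $U$, in which the circles are pulled apart.

For a set $T$ of vertices, let $L_T$ be the link with state $B$ on $T$ and state $U$ elsewhere, with all framings $+1$. It has $3n$ components. The two crossings between a pair of circles have opposite signs, and the four crossings at a crossing of bands have total sign zero. So $L_T$ is admissible, and its diagram has $w=0$.

Following [GO, KS], put
$$\beta(G)=\sum_T(-1)^{\#T}L_T,\qquad \Lambda_n(G)=\sum_T(-1)^{\#T}\lambda_n(S^3_{L_T}).$$
As the number of vertices is even, $\beta(G)$ is obtained by inserting $B-U$ at every vertex.

### Reduction to the Jones polynomial

Delete the component belonging to an edge at a vertex $v$. The remaining circles at $v$ can then be pulled apart, so the resulting link does not depend on the state at $v$. Hence all proper sublinks cancel in the alternating sum over $T$. This gives
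$$\sum_T(-1)^{\#T}\lambda_n([S^3,L_T])=(-1)^{3n}\Lambda_n(G),\qquad \Psi(\beta(G))=J(\beta(G)).\tag{11}$$
By (10), $\Lambda_n(G)=(-1)^n[h^{4n}]J(\beta(G))$. Part (b) therefore follows from the next lemma.

**Lemma 3.** $J(\beta(G))=W(G)\,h^{4n}+O(h^{4n+1})$.

The local computation behind this lemma is the simplest case of a known relation between $R$-matrices and Milnor invariants; compare [MeS]. We carry it out directly.

*Proof.* At a vertex, let $\sigma$ switch both crossings of circles 1 and 2, and let $\rho$ switch both crossings of circles 2 and 3. In each of $\sigma B$, $\rho B$ and $\sigma\rho B$, the three circles lie at three different heights. So each of these states is isotopic to $U$, and
$$B-U=(1-\sigma)(1-\rho)B .$$
Make this substitution at every vertex. All the resulting diagrams have the same underlying plane curves and have $w=0$. We may therefore compute $J(\beta(G))$ by a single state sum (1), taking the differences in the decorations.

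Switching a crossing of sign $\varepsilon$ replaces $R^{\varepsilon}$ by $PR^{-\varepsilon}P$, and
$$R^\varepsilon-PR^{-\varepsilon}P=\varepsilon h\,t+O(h^2),\qquad t=\tfrac12H\otimes H+E\otimes F+F\otimes E=\sum_ae_a\otimes e_a .$$
Let $p,p'$ be the crossings switched by $\sigma$, and $s,s'$ those switched by $\rho$. In each pair the signs are opposite, and $R\equiv1 \pmod h$. So, up to $O(h^2)$,

- the difference $1-\sigma$ inserts $\pm h\,(t\text{ at }p\;-\;t\text{ at }p')$;
- the difference $1-\rho$ inserts $\pm h\,(t\text{ at }s\;-\;t\text{ at }s')$.

There are $4n$ such differences in all, so $J(\beta(G))$ is divisible by $h^{4n}$. To find the coefficient of $h^{4n}$ we may set $h=0$ in all other decorations, which turns them into identity matrices.

Circle 2, cut open at its band, meets circles 1 and 3 alternately. We can thus name the crossings so that the matrices on circle 2 are multiplied in the order $p,s,p',s'$ or its reverse. Write $t_{ij}$ for $t$ placed on circles $i$ and $j$. Up to sign, the four terms at the vertex add up to
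$$t_{12}t_{23}-t_{12}t_{23}-t_{23}t_{12}+t_{12}t_{23}=[t_{12},t_{23}]=-\sum_{a,b,c}\omega_{abc}\;e_a\otimes e_b\otimes e_c .$$
The oriented picture is the same at every vertex, so the sign is also the same. It disappears in the product over the $2n$ vertices.

Each link component now carries two matrices, one from each end of its edge, and contributes $\operatorname{tr}(e_ae_b)=\delta_{ab}$. The resulting sum is the definition of $W(G)$. ∎

### The exact order

For the planar theta graph $\Theta$ we have $W(\Theta)=\sum_{a,b,c}\omega_{abc}\omega_{cba}=12$. Let $G$ be the disjoint union of $n$ copies of $\Theta$. By part (b),
$$\Lambda_n(G)=(-12)^n\ne0 .$$
By (11), $\lambda_n([S^3,L_T])\neq0$ for some $T$. Since $L_T$ has $3n$ components, $\lambda_n$ is not of order $\le 3n-1$. This proves (c) and completes the proof of Theorem 1. ∎
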